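\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\td}{\mathbb{T}^{d}}
\newcommand{\HL}{\mathcal{H}_{L}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator*{\avg}{avg}

\title{\textbf{Sub-Gaussian Concentration of the Number of Nodal Components of Arithmetic Random Waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the number $N_L$ of nodal components of a Gaussian Laplace eigenfunction on the flat torus $\td$ ($d\ge2$), drawn from the eigenspace $\HL$ of eigenvalue $4\pi^2L^2$. Rozenshein showed that $N_L/L^d$ deviates from its mean by more than $\eps$ with probability at most $C(\eps)\exp(-c\eps^{(d+2)^2-1}\dim\HL)$. We improve this to $C\exp(-c\eps^{2}\dim\HL)$, for all $L$ and $\eps$, with constants depending on $d$ alone. In particular, $\var N_L\le CL^{2d}/\dim\HL$. For $d=2$ we construct a sequence of eigenvalues along which both bounds are attained, up to the values of the constants. The upper bounds also hold for random spherical harmonics.
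\end{abstract}

\section{Introduction and statement of the results}

\subsection{Arithmetic random waves and their nodal components}

Fix $d\ge2$ and let $\td=\R^d/\mathbb Z^d$. Suppose $L\ge1$ is such that $\Lambda_L=\{\lambda\in\mathbb Z^d:|\lambda|=L\}$ is nonempty. The real solutions of $\Delta f+4\pi^2L^2f=0$ on $\td$ form a subspace $\HL\subset L^2(\td)$ of dimension $\#\Lambda_L$. The \emph{arithmetic random wave} of \cite{ORW} is its random element
\begin{equation}\label{eq:fL}
f_L(x)=\sqrt{\frac{2}{\dim\HL}}\sum_{\lambda\in\Lambda_L^+}\bigl(a_\lambda\cos(2\pi\lambda\cdot x)+b_\lambda\sin(2\pi\lambda\cdot x)\bigr).
\end{equation}
Here $\Lambda_L^+$ contains one point of each pair $\pm\lambda$, and the coefficients are independent standard Gaussians.

The connected components of $Z(f)=f^{-1}(0)$ are the \emph{nodal components} of $f$, and those of its complement are the \emph{nodal domains}. We write $N(f)$ for the number of nodal components and put $N_L=N(f_L)$. Our question is: \emph{How large are the fluctuations of $N_L$, and how fast do their tails decay?}

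\subsection{Known results on $N_L$}

A sequence of $L$ values is \emph{admissible} if the points $\lambda/L$, $\lambda\in\Lambda_L$, equidistribute on the unit sphere along it. For such sequences, $\E\{N_L/L^d\}$ has a positive limit by a theorem of Nazarov and Sodin \cite{NS16}; see \cite[Theorem 1.2]{Roz}. Kurlberg and Wigman \cite{KW} showed that other limits occur along non-admissible sequences when $d=2$.

Rozenshein \cite[Theorem 1.3]{Roz} proved that for every $L$,
\begin{equation}\label{eq:old}
\p\left\{\left|\frac{N_L}{L^d}-\E\left\{\frac{N_L}{L^d}\right\}\right|>\eps\right\}\le C(\eps)\exp\left(-c\,\eps^{(d+2)^2-1}\dim\HL\right),
\end{equation}
with corresponding bounds around the median and the limiting mean. The method comes from the work of Nazarov and Sodin \cite{NS09} on spherical harmonics on $\mathbb S^2$, where the rate is $\eps^{15}$. For harmonics of degree $L$, this gives the variance bound $O(L^{4-2/15})$ recorded in \cite{NS20}. Priya \cite{Pri} obtained the rate $\eps^{16}$ for counts in balls of the plane, of $\mathbb S^2$ and of $\mathbb T^2$. We know of no improvement of the exponent in \eqref{eq:old}.

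For Euclidean fields with decaying correlations, Beliaev, McAuley and Muirhead \cite{BMMcov} bounded the variance of the count by means of a covariance formula. For the monochromatic wave in a cube of side $R$, their bound is $O(R^{(3d+1)/2})$. McAuley's recent concentration estimates \cite{McA} assume that the support of the spectral measure contains an open set, which excludes eigenfunctions.

\subsection{Main result: Sub-Gaussian concentration of $N_L$}

We lower the exponent in \eqref{eq:old} to $2$ in every dimension, and remove the dependence of the prefactor on $\eps$.

\begin{thm}\label{thm:main}
There are constants $C,c>0$, depending only on $d$, such that the following hold for all $L$ and all $\eps>0$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\p\left\{\left|\frac{N_L}{L^d}-\E\left\{\frac{N_L}{L^d}\right\}\right|>\eps\right\}\le C\e^{-c\eps^2\dim\HL}.
\end{equation}
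\item $\var N_L\le CL^{2d}/\dim\HL$.
\item In \eqref{eq:main}, the mean may be replaced by the median. It may also be replaced by any $\nu$ with $|\E\{N_L/L^d\}-\nu|\le\eps/2$, and hence by the limiting mean of a sequence once $L$ is large.
\end{enumerate}
\end{thm}

In dimension two, Theorem \ref{thm:main} is best possible.

\begin{thm}\label{thm:sharp}
Let $d=2$. There are constants $C,c,\eps_0>0$ and a sequence of $L$ values with $\dim\HL\to\infty$ such that, for every $L$ in the sequence and every $0<\eps\le\eps_0$,
\[
\p\left\{\frac{N_L}{L^2}-\E\left\{\frac{N_L}{L^2}\right\}>\eps\right\}\ge c\,\e^{-C\eps^2\dim\HL},\qquad \var N_L\ge \frac{cL^4}{\dim\HL}.
\]
\end{thm}

The proof of Theorem \ref{thm:main} needs neither arithmetic nor decay of correlations, and it applies to the sphere as well.

\begin{thm}\label{thm:sphere}
Theorem \ref{thm:main} remains true if $\HL$ is the space of spherical harmonics of degree $L\ge1$ on $\mathbb S^d$, and $f_L$ has i.i.d.\ centered Gaussian coefficients in an orthonormal basis. Thus the tail bound is $C\exp(-c\eps^2L^{d-1})$, and $\var N_L\le CL^{d+1}$.
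\end{thm}

\begin{rem}
The sequence in Theorem \ref{thm:sharp} is not admissible. We make no claim of optimality for admissible sequences, for $d\ge3$, or for the sphere. On $\mathbb S^2$ our variance bound is $O(L^3)$, while the Bogomolny--Schmit heuristic predicts $L^{2+o(1)}$ (see \cite{NS20}).
\end{rem}

\subsection{Outline of the paper}

We realize $f_L$ as the endpoint of a Brownian motion in $\HL$ and follow the conditional expectation of $N_L/L^d$, as in the martingale proof of Gaussian concentration \cite{CIS}. When time $t$ remains, its squared gradient is bounded, up to logarithms, by $1/t$ times a measure of how much of the torus is unstable at scale $\sqrt t$. That measure decays like a power of $t$, so the singularity is integrable. The powers lost in the individual estimates therefore affect only the constants.

Section \ref{sec:det} is deterministic. Splitting the torus into stable and unstable regions, and using the Faber--Krahn inequality in the latter, follows \cite{NS09,Roz}. Approximating by polynomials in order to apply algebraic bounds is Yomdin's method \cite{Yom}.

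Section \ref{sec:main} proves Theorem \ref{thm:main}. The idea of differentiating a topological count through critical points at level zero is that of the covariance formulas in \cite{BMR,BMMcov}. The new ingredients are a gradient bound valid around every deterministic function, an iteration over scales that controls the unstable region, and a stability estimate that is linear in the size of that region.

Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. Appendix \ref{sec:app} contains two routine proofs and the proof of Theorem \ref{thm:sphere}.

\subsection{Notation}

Positive constants $C,c$ depend only on $d$ and may change between occurrences. We write $A\lesssim B$ or $B\gtrsim A$ for $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. The closed $R$-neighborhood of a set $B$ is $B_{+R}$.

Throughout, $n=\dim\HL$, and $\|\cdot\|$ is the $L^2$ norm for the uniform probability measure. The letter $g$ denotes a copy of $f_L$, that is, a centered Gaussian vector in $\HL$ with covariance $n^{-1}\mathrm{Id}$. For a function $\varphi$ on $I=[0,1]^d$ we put $J\varphi=(\varphi,\nabla\varphi)$ and $\|\varphi\|_{C^2}=\max_I(|J\varphi|+|\nabla^2\varphi|)$.

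\section{Eigenfunctions at the scale of the wavelength}\label{sec:det}

Let $X$ be the torus with all distances multiplied by $L$. Volumes and gradients on $X$ refer to this metric. As in \cite{Roz}, $f$ has a \emph{stable nodal set} if $f$ and $\nabla f$ have no common zero. We use three standard facts.

\begin{prop}[{\cite[Propositions 5.5, 5.1 and 4.5]{Roz}}]\label{prop:known}
Lebesgue almost every $f\in\HL$ has a stable nodal set. For any such $f$, every nodal domain has volume $\gtrsim1$ in $X$, and the numbers of nodal domains and of nodal components differ by at most $d$. In particular, $N(f)\lesssim L^d$.
\end{prop}

\subsection{Cells and polynomial approximation}

The next proposition collects the local estimates we need. It is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:cells}
There is a cover of $X$ by $\simeq L^d$ \emph{cells} $Q=\psi_Q(I)$, and there are seminorms $M_Q$ on $\HL$, with the properties below. Here $f_Q=f\circ\psi_Q$, and $\avg_Q$ is the average over all cells.
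\begin{enumerate}
\item Each $\psi_Q$ is a smooth $C$-bi-Lipschitz embedding, and a ball of radius $1$ meets at most $C$ cells.
\item For $f\in\HL$ we have $\|f_Q\|_{C^2}\le M_Q(f)$ and $\avg_QM_Q(f)^2\lesssim\|f\|^2$.
\item For $f\in\HL$ and any integer $m\ge1$, some polynomial $P$ of degree at most $m$ satisfies $\|f_Q-P\|_{C^2}\le2^{-m}M_Q(f)$.
\item For $p\ge1$, $\E\{M_Q(g)^p\}$ is bounded in terms of $p$ and $d$. For $x\in I$, all eigenvalues of the covariance matrix of $Jg_Q(x)$ are $\simeq1$.
\end{enumerate}
\end{prop}

We measure the stability of $f$ in a cell, and its overall \emph{instability}, by
\[
s_Q(f)=\min_I|Jf_Q|,\qquad S(f)=\Bigl(\avg_Q\,(1+s_Q(f))^{-2}\Bigr)^{1/2}.
\]
Then $S\le1$, and $S(af)$ is nonincreasing in $a>0$. The proportion of cells with $s_Q(f)\le r$ is at most $4S(f/r)^2$. Since $|s_Q(f)-s_Q(f')|\le M_Q(f-f')$, we also have
\begin{equation}\label{eq:Slip}
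|S(f)-S(f')|\lesssim\|f-f'\|.
\end{equation}

\paragraph{Algebraic background.} We rely on two classical bounds.
\begin{itemize}
\item \textbf{B\'ezout's bound:} $k$ polynomial equations of degree at most $m$ in $k$ unknowns have at most $m^k$ solutions at which the Jacobian is nonzero.
\item \textbf{The sign pattern bound} \cite[Theorem 6.2.1]{Mat}: partition $\R^d$ according to the signs ($+$, $0$ or $-$) of $k\ge d$ real polynomials of degree at most $m$. The parts have at most $(50mk/d)^d$ connected components in total.
\end{itemize}

For a $d\times d$ matrix $\mathsf A$, let $D(\mathsf A)$ be $1$ plus the sum of the absolute values of all its minors, of all orders. A minor of $\mathsf A+\mathsf B$ expands into products of minors of $\mathsf A$ and of $\mathsf B$, so
\begin{equation}\label{eq:minors}
D(\mathsf A+\mathsf B)\lesssim D(\mathsf A)(1+|\mathsf B|)^d.
\end{equation}

\begin{lem}\label{lem:area}
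Fix $a>0$. For every $f\in\HL$ and every cell $Q$,
\[
\int_I\e^{-a|\nabla f_Q|^2}D(\nabla^2f_Q)\dd x\le C(a)\log^d(2+M_Q(f)).
\]
\end{lem}

\begin{proof}
Choose $P$ of degree at most $m\lesssim\log(2+M_Q(f))$ with $\|f_Q-P\|_{C^2}\le1$. By \eqref{eq:minors}, the integrand is at most $C(a)\e^{-a|\nabla P|^2/2}D(\nabla^2P)$.

Consider the minor of $\nabla^2P$ with rows $i_1,\dots,i_k$ and columns $j_1,\dots,j_k$. With the other variables frozen, it is the Jacobian of the polynomial map $(x_{j_1},\dots,x_{j_k})\mapsto(\partial_{i_1}P,\dots,\partial_{i_k}P)$. By the area formula and B\'ezout's bound, it contributes at most $C(a)m^k\int_{\R^k}\e^{-a|y|^2/2}\dd y$. Summing over the minors proves the lemma.
\end{proof}

\subsection{The change in the number of nodal components under perturbation}

We give two estimates. The first is elementary Morse theory and is proved in Appendix \ref{sec:app}.

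\begin{lem}\label{lem:morse}
Let $f,h$ be smooth functions on $X$ such that $f$ and $f+\delta h$ have stable nodal sets. Suppose that there are $k$ pairs $(x,s)\in X\times[0,\delta]$ for which $f+sh$ and its gradient vanish at $x$, and that $h(x)\det\nabla^2(f+sh)(x)\ne0$ for each of them. Then $|N(f+\delta h)-N(f)|\le2k$.
\end{lem}

The second says that each unstable cell costs only a power of a logarithm.

\begin{prop}\label{prop:stab}
Let $f,f'\in\HL$ have stable nodal sets, and let $0<r\le\frac12$. Then
\[
\frac{|N(f)-N(f')|}{L^d}\lesssim\log^d(1/r)\left(S(f/r)^2+r^2\|f\|^2+r^{-2}\|f-f'\|^2\right).
\]
\end{prop}

\begin{proof}
Put $h=f'-f$ and $f_\tau=f+\tau h$ for $0\le\tau\le1$. Call a cell \emph{good} if
\[
s_Q(f)>r,\qquad M_Q(f)\le1/r,\qquad M_Q(h)\le r/2.
\]
Let $b$ be the number of the other cells and $B$ their union. By Chebyshev's inequality, $b/L^d$ is at most a constant times the bracket in the statement. So it suffices to show that $|N(f)-N(f')|\lesssim b\log^d(1/r)$.

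Every point outside $B$ lies in a good cell. Hence, with $\rho=cr$ for a small constant $c$,
\begin{equation}\label{eq:offB}
|h|\le r/2\quad\text{and}\quad f_\tau^2+|\nabla f_\tau|^2\ge2\rho^2\qquad\text{on }X\setminus B,\text{ for all }\tau.
\end{equation}

\emph{Domains far from $B$.} By \eqref{eq:offB}, the time-dependent vector field
\[
-\frac{h\,\nabla f_\tau}{f_\tau^2+|\nabla f_\tau|^2}
\]
is smooth on $X\setminus B$, and its length is bounded there by a constant $R\ge1$. A trajectory $x_\tau$ starting outside $B_{+R}$ therefore exists up to time $1$. Along it,
\[
\frac{\mathrm d}{\mathrm d\tau}f_\tau(x_\tau)=\frac{hf_\tau^2}{f_\tau^2+|\nabla f_\tau|^2}(x_\tau)=O(|f_\tau(x_\tau)|),
\]
so the sign ($+$, $0$ or $-$) of $f_\tau(x_\tau)$ is constant. Thus the time-one map $\Phi$ is a diffeomorphism from $X\setminus B_{+R}$ onto an open set, and $f'\circ\Phi$ has the same sign as $f$.

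If $b=0$, then $\Phi$ is a diffeomorphism of $X$ and $N(f)=N(f')$. Assume $b\ge1$. Let $\Omega$ be a nodal domain of $f$ whose closure misses $B_{+R}$. Then $\Phi(\Omega)$ is open and connected, $f'$ has no zero in it, and $f'$ vanishes on its boundary. So $\Phi(\Omega)$ is a nodal domain of $f'$, and distinct domains have distinct images.

\emph{Domains near $B$.} We count the nodal domains of $f$ whose closures meet $B_{+R}$. By Proposition \ref{prop:known}, only $O(b)$ of them are contained in $B_{+(R+1)}$.

Any other such domain $\Omega$ contains a point at distance exactly $R+1$ from $B$. From this point, follow the gradient line of $|f|$ at unit speed until $|f|\ge\rho$. By \eqref{eq:offB}, we have $|\nabla f|\ge\rho$ on the way, so this takes time less than $1$ and $B$ is not reached. We arrive at a point $y\in\Omega$ with $|f(y)|\ge\rho$. It lies in one of the $O(b)$ good cells that meet $B_{+(R+2)}$.

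For each such cell $Q$, fix a polynomial $P$ of degree $O(\log(1/r))$ with $|f_Q-P|\le\rho/3$ on $I$. The set $\{x\in I:|P(x)|>\rho/2\}$ contains no zero of $f_Q$. If $y\in Q$, this set contains $\psi_Q^{-1}(y)$, so one of its components is mapped into $\Omega$. By the sign pattern bound for the polynomials $P\pm\rho/2$, $x_i$ and $x_i-1$, it has $O(\log^d(1/r))$ components.

Consequently, $f$ has at most $Cb\log^d(1/r)$ more nodal domains than $f'$. The argument used only \eqref{eq:offB} and the bound $M_Q(f)\lesssim1/r$ on good cells, so it also applies with $f$ and $f'$ interchanged. Proposition \ref{prop:known} converts domains into components.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $F(f)=N(f)/L^d$ if $f\in\HL$ has a stable nodal set, and $F(f)=0$ otherwise. This function is bounded, invariant under multiplication of $f$ by positive numbers, and locally constant on an open set of full measure. Its Gaussian smoothing
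\[
u(f)=\E\{F(f+g)\}
\]
is a smooth function on $\HL$, and $\E\{F(f+\sqrt t\,g)\}=u(f/\sqrt t)$ for $t>0$.

\subsection{Tools used in the proof}

If $T\colon\HL\to\R$ is $K$-Lipschitz, Gaussian concentration \cite{CIS} gives
\begin{equation}\label{eq:gauss}
\p\{T(g)>\E T(g)+y\}\le\e^{-ny^2/(2K^2)}\qquad(y>0).
\end{equation}
If $Y$ is a continuous martingale with quadratic variation $\langle Y\rangle$, the exponential martingale inequality gives
\begin{equation}\label{eq:mart}
\p\{|Y_s-Y_0|>y,\ \langle Y\rangle_s\le v\}\le2\e^{-y^2/(2v)}\qquad(y,v>0).
\end{equation}

We also use the Kac--Rice formula \cite[Theorem 6.2]{AW}. Let $\Psi$ be a $C^1$ Gaussian field, not necessarily centered, from an open set $\Omega\subset\R^k$ to $\R^k$. Suppose that each $\Psi(z)$ has a density $p_z$, and that a.s.\ $\det\Psi'\ne0$ at all zeroes. Then
\begin{equation}\label{eq:KR}
\E\,\#\Psi^{-1}(0)=\int_\Omega\E\bigl\{|\det\Psi'(z)|\,\big|\,\Psi(z)=0\bigr\}\,p_z(0)\dd z.
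\end{equation}

Finally, let $(W_s)_{0\le s\le1}$ be a Brownian motion in $\HL$, normalized so that $W_s$ has the law of $\sqrt s\,g$.

\begin{lem}\label{lem:BM}
We have $\p\{\|g\|>2\}\le\e^{-n/2}$. With probability at least $1-\e^{-n}$,
\begin{equation}\label{eq:E1}
\|W_1-W_{1-t}\|\le8t^{1/3}\qquad\text{for all }0\le t\le1.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\E\exp(n\|g\|^2/4)=2^{n/2}$. The process $W_1-W_{1-t}$ has the law of $W$. For $\tau=8^{-j}$, Doob's inequality for the submartingale $\exp(n\|W_t\|^2/(4\tau))$ gives
\[
\p\Bigl\{\max_{t\le\tau}\|W_t\|>4\tau^{1/3}\Bigr\}\le2^{n/2}\exp(-4n2^j).
\]
Sum over $j\ge0$, and note that $4\tau^{1/3}\le8t^{1/3}$ for $\tau/8\le t\le\tau$.
\end{proof}

\subsection{Concentration around the mean implies the other two parts}

Let $\xi=F(g)-\E F(g)$. Integrating \eqref{eq:main} gives
\begin{equation}\label{eq:moments}
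\E\{\xi^2\}\lesssim n^{-1},\qquad\E\{\xi^4\}\lesssim n^{-2},
\end{equation}
which proves the second part. The statement about $\nu$ follows from \eqref{eq:main} with $\eps/2$ in place of $\eps$. A median is within one standard deviation of the mean, so it is a permitted value of $\nu$ unless $\eps\lesssim n^{-1/2}$. In that range the bound is trivial once $C$ is large enough.

\subsection{Reduction to two estimates}

We now deduce \eqref{eq:main} from the following propositions, whose proofs occupy the next two subsections.

\begin{prop}\label{prop:grad}
For every $f\in\HL$, we have $\|\nabla u(f)\|^2\lesssim\log^{2d}(2+\|f\|)\,S(f)$.
\end{prop}

\begin{prop}\label{prop:inst}
For $0<r\le1$, we have $\E S(g/r)\lesssim r^{1/16}$. Moreover, if $\eps>0$ is smaller than a constant depending on $d$, then
\[
\p\left\{S(g/\eps^{26})>C\eps^{3/4}\right\}\le C\e^{-c\eps^2n}.
\]
\end{prop}

\begin{proof}[Proof of \eqref{eq:main}]
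As $F$ is bounded, it suffices to treat $\eps$ smaller than a constant; the remaining range follows by decreasing $c$. Put $r=\eps^{26}$ and $t_0=r^6$. Consider the continuous martingale
\[
Y_s=\E\{F(W_1)\mid W_{s'},\ s'\le s\}=u\bigl(W_s/\sqrt{1-s}\bigr),\qquad0\le s\le1-t_0.
\]
It starts at $\E F(g)$. By It\^o's formula,
\[
\langle Y\rangle_{1-t_0}=\frac Vn,\qquad V=\int_{t_0}^1\bigl\|\nabla u(W_{1-t}/\sqrt t)\bigr\|^2\,\frac{\mathrm dt}{t}.
\]

\emph{The exceptional event.} Define
\[
T(f)=\int_{t_0}^1\log^{2d}(2/t)\,S\left(\frac{f}{\max\{t^{1/6},\eps^{1/2}\}}\right)\frac{\mathrm dt}{t}.
\]
Since $t_0$ is a fixed power of $\eps$, Proposition \ref{prop:inst} gives
\[
\E T(g)\lesssim\int_{t_0}^1\log^{2d}(2/t)\,(t^{1/96}+\eps^{1/32})\,\frac{\mathrm dt}t\lesssim1.
\]
By \eqref{eq:Slip}, the Lipschitz constant of $T$ is $\lesssim\eps^{-1/2}\log^{2d+1}(1/\eps)\lesssim1/\eps$. We combine \eqref{eq:gauss}, Lemma \ref{lem:BM} and Proposition \ref{prop:inst}. Outside an event $E$ of probability at most $C\e^{-c\eps^2n}$, the bound \eqref{eq:E1} holds, $W_1$ has a stable nodal set, and
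\[
T(W_1)\lesssim1,\qquad S(W_1/r)\lesssim\eps^{3/4}.
\]

\emph{The quadratic variation outside $E$.} By \eqref{eq:E1}, $\|W_s\|\le16$ for all $s$. The monotonicity of $S$, together with \eqref{eq:Slip} and \eqref{eq:E1}, gives
\[
S(W_{1-t}/\sqrt t)\le S(W_{1-t}/t^{1/6})\le S(W_1/t^{1/6})+Ct^{1/6}.
\]
By Proposition \ref{prop:grad}, and monotonicity again,
\[
V\lesssim T(W_1)+\int_0^1\log^{2d}(2/t)\,t^{1/6}\,\frac{\mathrm dt}t\lesssim1.
\]

\emph{The last increment outside $E$.} The value $Y_{1-t_0}$ is the mean of $F(W_{1-t_0}+\sqrt{t_0}\,g)$ over an independent $g$. Apply Proposition \ref{prop:stab} with $f=W_1$ and $f'=W_{1-t_0}+\sqrt{t_0}\,g$, and average over $g$. For small $\eps$ we get
\[
|F(W_1)-Y_{1-t_0}|\le C\log^d(1/\eps)\bigl(\eps^{3/2}+r^2+r^{-2}t_0^{2/3}\bigr)\le\eps/2.
\]

Therefore, by \eqref{eq:mart},
\[
\p\{|F(W_1)-\E F(g)|>\eps\}\le\p(E)+\p\left\{|Y_{1-t_0}-Y_0|>\frac\eps2,\ \langle Y\rangle_{1-t_0}\le\frac Cn\right\}\le C\e^{-c\eps^2n}.\qedhere
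\]
\end{proof}

\subsection{Proof that the smoothed count has a small gradient}

We prove Proposition \ref{prop:grad}. Fix $f,h\in\HL$ and $\delta>0$. Almost surely, $f+g$ and $f+g+\delta h$ have stable nodal sets. For each cell, consider the Gaussian field
\[
\Psi(x,s)=J(f+g+sh)_Q(x)\in\R^{d+1},\qquad(x,s)\in I\times[0,\delta].
\]
The linear map $g\mapsto Jg_Q(x)$ is onto by Proposition \ref{prop:cells}. By parametric transversality, a.s.\ all zeroes of $\Psi$ are nondegenerate and none lies on the boundary. At a zero, the first row of $\Psi'$ is $(0,\dots,0,h_Q(x))$, so
\[
|\det\Psi'(x,s)|=|h_Q(x)|\,|\det\nabla^2(f+g+sh)_Q(x)|.
\]
Thus Lemma \ref{lem:morse} applies a.s.\ to $f+g$ and $h$, and \eqref{eq:KR} yields
\begin{equation}\label{eq:diff}
|u(f+\delta h)-u(f)|\le\frac2{L^d}\sum_Q\int_0^\delta\!\int_I|h_Q(x)|\,k_Q(f+sh,x)\dd x\dd s.
\end{equation}
Here, with $p_x$ the density of $Jg_Q(x)$,
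\[
k_Q(f,x)=p_x(-Jf_Q(x))\;\E\bigl\{|\det\nabla^2(f+g)_Q(x)|\,\big|\,Jg_Q(x)=-Jf_Q(x)\bigr\}.
\]

By Proposition \ref{prop:cells}, $p_x(y)\lesssim\e^{-3a|y|^2}$ for a constant $a>0$. By the same proposition and Gaussian regression, conditionally on $Jg_Q(x)=y$ the entries of $\nabla^2g_Q(x)$ have means $O(|y|)$ and variances $O(1)$. Hence \eqref{eq:minors} gives
\[
k_Q(f,\cdot)\lesssim\e^{-3a|Jf_Q|^2}(1+|Jf_Q|)^dD(\nabla^2f_Q)\lesssim\e^{-as_Q(f)^2}\e^{-a|\nabla f_Q|^2}D(\nabla^2f_Q).
\]
Insert this into \eqref{eq:diff}, apply Lemma \ref{lem:area}, divide by $\delta$ and let $\delta\to0$. With H\"older's inequality, we obtain
\begin{align*}
|\langle\nabla u(f),h\rangle|&\lesssim\avg_Q\,M_Q(h)\log^d(2+M_Q(f))\,\e^{-as_Q(f)^2}\\
&\lesssim\|h\|\Bigl(\avg_Q\,\log^{4d}(2+M_Q(f))\Bigr)^{1/4}\Bigl(\avg_Q\,\e^{-4as_Q(f)^2}\Bigr)^{1/4}.
\end{align*}
The last factor is $\lesssim S(f)^{1/2}$. For the middle one, use
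\[
\log(2+M_Q(f))\le\log(2+\|f\|)+\log\left(1+\frac{M_Q(f)}{2+\|f\|}\right)
\]
and $\log^{4d}(1+y)\lesssim y^2$ for $y\ge0$. Since $\avg_QM_Q(f)^2\lesssim\|f\|^2$, that factor is $\lesssim\log^d(2+\|f\|)$. \qed

\subsection{Proof that the instability is small}

We begin with a quantitative form of Bulinskaya's lemma (cf.\ \cite[Section 5]{NS16}). What matters here is that a deterministic shift enters only through a logarithm.

\begin{lem}\label{lem:smallball}
For $\phi\in\HL$, a cell $Q$ and $0<\rho\le\frac12$,
\[
\p\{s_Q(\phi+g)\le\rho\}\lesssim\rho^{1/2}\log^d(2+M_Q(\phi)).
\]
\end{lem}

\begin{proof}
Let $R=\rho^{-1/(4d)}$, so that $\p\{M_Q(g)>R\}\lesssim R^{-2d}=\rho^{1/2}$. Choose a polynomial $P$ with $\|\phi_Q-P\|_{C^2}\le\rho$, of degree at most $m\lesssim\log(1/\rho)\log(2+M_Q(\phi))$.

Let $\Theta_1,\dots,\Theta_{2d+1}$ be the coordinates of the polynomial map $x\mapsto(Rx,JP(x))$. Divide the set $G=\{x\in I:|JP(x)|\le2R\}$ into classes according to the signs of all $\Theta_i-j\rho$, where $j\in\mathbb Z$ and $|j|\le3R/\rho$. By the sign pattern bound there are $O((mR/\rho)^d)$ classes. Each $\Theta_i$ varies by at most $\rho$ within a class. Fix a representative of every class; these points are not random.

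Suppose that $M_Q(g)\le R$ and $s_Q(\phi+g)\le\rho$. Then $|JP(x)+Jg_Q(x)|\le2\rho$ at some $x\in I$, and this $x$ belongs to $G$. Its representative $x'$ satisfies $|x-x'|\lesssim\rho/R$ and $|JP(x)-JP(x')|\lesssim\rho$. As $Jg_Q$ is $CR$-Lipschitz, we get $|JP(x')+Jg_Q(x')|\le C\rho$.

For a given $x'$ this has probability $O(\rho^{d+1})$, because $Jg_Q(x')$ has a bounded density. The union bound gives $O(m^dR^d\rho)=O(m^d\rho^{3/4})$, which suffices.
\end{proof}

It follows that adding noise and then magnifying reduces the instability.

\begin{lem}\label{lem:contract}
For $\phi\in\HL$, a cell $Q$ and $A\ge4$,
\[
\E\left\{(1+As_Q(\phi+g))^{-2}\right\}\lesssim A^{-1/8}\log^{d/2}(2+M_Q(\phi))\,(1+s_Q(\phi))^{-2}.
\]
\end{lem}

\begin{proof}
Write $\sigma=s_Q(\phi+g)$ and $\omega=(1+\sigma)/(1+A\sigma)$. Since $s_Q(\phi)\le\sigma+M_Q(g)$,
\[
\frac{1+s_Q(\phi)}{1+A\sigma}\le(1+M_Q(g))\,\omega.
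\]
Always $\omega\le1$, and $\omega\le2A^{-1/2}$ if $\sigma>A^{-1/2}$. So Lemma \ref{lem:smallball} gives $\E\{\omega^4\}\lesssim A^{-1/4}\log^d(2+M_Q(\phi))$. Square the displayed inequality and apply Cauchy--Schwarz, using $\E\{M_Q(g)^4\}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inst}]
The first claim is trivial for $r>\frac14$. Otherwise, Lemma \ref{lem:contract} with $\phi=0$ and $A=1/r$ gives $\E\{S(g/r)^2\}\lesssim r^{1/8}$.

For the second claim, put $A=\eps^{-1/4}$ and let $\|\phi\|\le4\eps^{-25}$. The proportion of cells with $M_Q(\phi)>\eps^{-26}$ is $O(\eps^2)$. Applying Lemma \ref{lem:contract} to the other cells, we get for small $\eps$
\[
\E\{S(A(\phi+g))^2\}\le C\eps^{1/32}\log^{d/2}(1/\eps)\,S(\phi)^2+C\eps^2\le\eps^{1/50}S(\phi)^2+C\eps^2.
\]
The function $g\mapsto S(A(\phi+g))$ is $CA$-Lipschitz. By \eqref{eq:gauss} with $y=A\eps=\eps^{3/4}$,
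\begin{equation}\label{eq:step}
\p\left\{S(A(\phi+g))>\eps^{1/100}S(\phi)+C\eps^{3/4}\right\}\le\e^{-c\eps^2n}.
\end{equation}

Now take independent copies $g_0,\dots,g_{99}$ of $g$, and set $\phi_0=0$ and $\phi_{j+1}=A(\phi_j+g_j)$. By Lemma \ref{lem:BM}, outside an event of probability $100\e^{-n/2}$ we have $\|g_j\|\le2$ for all $j$, and hence $\|\phi_j\|\le4A^{100}=4\eps^{-25}$ for all $j$. At each step, apply \eqref{eq:step} conditionally on $\phi_j$. Outside an event of probability $C\e^{-c\eps^2n}$, we obtain
\[
S(\phi_{100})\le\eps\,S(\phi_0)+100C\eps^{3/4}\lesssim\eps^{3/4}.
\]
Finally, $\phi_{100}$ has the law of $\gamma g$, where $\gamma^2=\sum_{i=1}^{100}A^{2i}$. Since $\gamma\le2\eps^{-25}\le\eps^{-26}$, we have $S(g/\eps^{26})\le S(\gamma g)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $d=2$ and identify $\R^2$ with $\mathbb C$. We look for $L$ such that changing the variances in \eqref{eq:fL} by a relative amount $O(\eps)$ raises the mean of $N_L/L^2$ by $2\eps$. Deriving fluctuation bounds from such a change of measure is a known technique; see \cite{Cha}, and \cite{BMMfl} for component counts. Prescribing the angles of lattice points through Gaussian primes follows \cite{Cil,KKW}.

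\subsection{Tools used in the proof}

Let $\mu$ be a probability measure on the unit circle, invariant under $y\mapsto-y$. Consider the centered stationary Gaussian field on $\R^2$ with covariance $\int\e^{2\pi\ii x\cdot y}\dd\mu(y)$.

\begin{prop}[{\cite[Proposition 1.1, Theorems 1.3 and 1.5]{KW}}]\label{prop:KW}
The expected number of nodal components of this field lying in $[-R,R]^2$ is $4R^2\nu(\mu)+O(R)$, with an absolute implied constant. The functional $\nu$ is weak-$*$ continuous. It vanishes at the uniform measure on $\{\pm1,\pm\ii\}$, and its value $\nu_*$ at the uniform measure on the circle is positive.
\end{prop}

Let $v\colon\Lambda_L\to(0,\infty)$ be even with average $1$. Define $f^v$ by \eqref{eq:fL}, with $a_\lambda,b_\lambda$ of variance $v(\lambda)$. The field $f^v(\cdot/L)$ corresponds to the measure $\mu^v=n^{-1}\sum_\lambda v(\lambda)\delta_{\lambda/L}$. On each side of the unit square, $f^v$ is a.s.\ a nonzero trigonometric polynomial of degree at most $L$, so only $O(L)$ nodal components meet the sides. Hence
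\begin{equation}\label{eq:mean}
\E F(f^v)=\nu(\mu^v)+O(1/L).
\end{equation}

We also use Hecke's theorem \cite{Hec}: every open sector with vertex $0$ contains infinitely many Gaussian primes.

\subsection{A chain of spectral measures}

Let $K$ be a large integer, let $q$ be a large multiple of $K$, and put $\theta=\pi/(2q)$. For an integer $m\in[q/K,q]$, take independent variables $a$, $b_1,\dots,b_{2K}$, $U$ and $U'$. Here $a$ is uniform on $\{0,1,2,3\}$, each $b_k$ is uniform on $\{0,1\}$, and $U,U'$ are uniform on $\{0,\dots,m-1\}$. Let $\mu_m$ be the law of
\begin{equation}\label{eq:zeta}
\zeta=\ii^a\e^{\ii\theta H},\qquad H=\frac qK\Bigl(\sum_kb_k-K\Bigr)+U-U'.
\end{equation}
It is supported on the $4q$-th roots of unity. The mass of $\e^{\ii\theta l}$ is $w_m(l)/4$, where $w_m(l)=\p\{H\equiv l\bmod q\}$.

\begin{lem}\label{lem:ratio}
For all $m,m'\in[q/K,q]$ and all $l$, we have $|w_{m'}(l)/w_m(l)-1|\le C(K)|m'-m|/q$.
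\end{lem}

\begin{proof}
We have $\p\{U-U'=l\}=(m-|l|)_+/m^2$. The first term of $H$ takes each of the values $0,q/K,\dots,q$ with probability at least $4^{-K}$. Every $l\in[0,q)$ is within $q/(2K)\le m/2$ of one of these values. So $w_m(l)\ge4^{-K}/(2q)$.

When $m<q$ is increased by $1$, the quantity $(m-|l|)_+/m^2$ changes by at most $3/m^2$, and it changes only for $|l|<q$. Each residue class contains at most two such $l$. Hence $|w_{m+1}-w_m|\le6K^2/q^2$, and the lemma follows.
\end{proof}

For $m=q/K$ we have $\E\{(\theta H)^2\}\lesssim1/K$. By Proposition \ref{prop:KW}, we may fix $K$ so that $\nu(\mu_{q/K})\le\nu_*/4$ for all $q$. From now on $K$ is an absolute constant.

At the other end, $\mu_q$ is uniform on the $4q$-th roots of unity. By Lemma \ref{lem:ratio} and continuity, we may fix $\eta>0$ with $C(K)\eta\le\frac12$ such that $\nu(\mu_m)\ge3\nu_*/4$ whenever $m\ge(1-\eta)q$ and $q$ is large.

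Choose $m\in[q/K,q]$ to minimize $\nu(\mu_m)-\nu_*m/(4q)$. The minimum is at most $\nu_*/4$, while the expression is at least $\nu_*/2$ for $m\ge(1-\eta)q$. So $m<(1-\eta)q$, and minimality gives
\begin{equation}\label{eq:slope}
\nu(\mu_{m+j})-\nu(\mu_m)\ge\frac{\nu_*j}{4q}\qquad\text{for all integers }0\le j\le\eta q.
\end{equation}

\subsection{Choice of $L$}

Take Gaussian primes $z_1,\dots,z_{2K},z,z'$ whose norms are distinct rational primes congruent to $1$ modulo $4$. By Hecke's theorem we may take them arbitrarily large, with $\arg z_k$ arbitrarily close to $\theta q/(2K)$, and with $\arg z$ and $\arg z'$ arbitrarily close to $\theta/2$. Put $L=|z_1\cdots z_{2K}|\,|zz'|^{m-1}$. By unique factorization, the points of $\Lambda_L$ are listed without repetition by
\[
\lambda=\ii^a\Bigl(\prod_kz_k^{b_k}\,\overline{z_k}^{\,1-b_k}\Bigr)\,z^{U}\,\overline z^{\,m-1-U}\;\overline{z'}^{\,U'}(z')^{m-1-U'},
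\]
with $a,b_k,U,U'$ ranging as above. In particular, $n=4^{K+1}m^2\simeq q^2$.

Formula \eqref{eq:zeta} assigns to each $\lambda$ a root of unity $\zeta(\lambda)$, with $\zeta(-\lambda)=-\zeta(\lambda)$. This map carries the uniform measure on $\Lambda_L$ to $\mu_m$. Moreover, $\lambda/L\to\zeta(\lambda)$ as the arguments of the primes approach their targets. For $0\le j\le\eta q$, define
\[
v_j(\lambda)=\frac{\mu_{m+j}(\{\zeta(\lambda)\})}{\mu_m(\{\zeta(\lambda)\})}.
\]
This weight is even and has average $1$. By Lemma \ref{lem:ratio}, $|v_j-1|\le\min\{Cj/q,\frac12\}$.

For fixed $q$, each $\mu^{v_j}$ tends to $\mu_{m+j}$ as the arguments approach their targets. By \eqref{eq:mean} and continuity, we can therefore choose the primes so that $|\E F(f^{v_j})-\nu(\mu_{m+j})|\le\nu_*/(16q)$ for all $0\le j\le\eta q$. This defines one $L$ for each large $q$. Since $v_0=1$, \eqref{eq:slope} gives
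\begin{equation}\label{eq:gain}
\E F(f^{v_j})-\E F(g)\ge2\eps_j\qquad\text{for }1\le j\le\eta q,\quad\text{where }\eps_j=\frac{\nu_*j}{16q}.
\end{equation}

\subsection{Change of measure}

Let $\Xi$ be the density of the law of $f^{v_j}$ with respect to the law of $g$, evaluated at $g$. A Gaussian integral in each coordinate gives
\[
\E\{\Xi^2\}=\prod_{\lambda\in\Lambda_L^+}\bigl(1-(v_j(\lambda)-1)^2\bigr)^{-1}\le\e^{Cnj^2/q^2}\le\e^{Cj^2}.
\]
Recall that $\xi=F(g)-\E F(g)$. By \eqref{eq:gain} and H\"older's inequality,
\[
2\eps_j\le\E\{\Xi\xi\}\le\eps_j+\E\{\Xi^2\}^{1/2}\,\E\{\xi^4\}^{1/4}\,\p\{\xi>\eps_j\}^{1/4}.
\]
By \eqref{eq:moments}, $\E\{\xi^4\}^{1/4}\lesssim n^{-1/2}\lesssim\eps_j$. Hence $\p\{\xi>\eps_j\}\ge c\,\e^{-Cj^2}$.

Given $0<\eps\le\nu_*\eta/32$, take $j=\lceil16q\eps/\nu_*\rceil$. For large $q$ we have $1\le j\le\eta q$. Also $\eps_j\ge\eps$ and $j^2\lesssim1+\eps^2n$, which proves the tail bound. Taking $j=1$ gives $\E\{\xi^2\}\gtrsim q^{-2}\gtrsim1/n$, which is the variance bound. \qed

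\appendix

\section{Remaining proofs}\label{sec:app}

\subsection{Cells on the torus - Proposition \ref{prop:cells}}

We use the original coordinates of $\td$. Divide it into cubes of side $1/\ell$, where $\ell=2\lceil L\rceil$, and let $\psi_Q(x)=x_Q+x/\ell$. In $X$ these cubes have side between $\frac14$ and $\frac12$, which gives property 1.

By Parseval's identity, $\avg_Q\int_I|\partial^\alpha f_Q|^2\le\pi^{2|\alpha|}\|f\|^2$ for every multi-index $\alpha$. The Sobolev inequality on $I$ then gives $\avg_Q\max_I|\partial^\alpha f_Q|^2\lesssim\pi^{2|\alpha|}\|f\|^2$. Define
\[
M_Q(f)^2=\sum_\alpha16^{-|\alpha|}\max_I|\partial^\alpha f_Q|^2.
\]
Since $\pi^2<16$, we have $\avg_QM_Q(f)^2\lesssim\|f\|^2$. Also $|\partial^\alpha f_Q|\le4^{|\alpha|}M_Q(f)$ on $I$. So the Taylor polynomial of degree $m$ approximates $f_Q$ in $C^2$ with error $\lesssim(4d)^mM_Q(f)/(m-1)!\lesssim2^{-m}M_Q(f)$. After multiplying $M_Q$ by a constant, we obtain properties 2 and 3.

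By stationarity, the law of $M_Q(g)$ does not depend on $Q$, so $\E\{M_Q(g)^2\}\lesssim\E\|g\|^2=1$. The other moments follow, because all moments of a seminorm of a centered Gaussian vector are comparable. Finally, by the symmetries of $\Lambda_L$, the covariance matrix of $Jg_Q(x)$ is diagonal, with entries $1$ and $4\pi^2L^2/(d\ell^2)$. \qed

\subsection{Crossing singular zeroes - Lemma \ref{lem:morse}}

By the hypotheses, $\Sigma=\{(x,s)\in X\times[0,\delta]:f(x)+sh(x)=0\}$ is a compact smooth manifold whose boundary consists of $Z(f)$ and $Z(f+\delta h)$. The critical points of the function $s$ on $\Sigma$ are the $k$ given pairs. Near such a pair $(x_0,s_0)$, the manifold is the graph $s=s_0-(f+s_0h)/h$, so the critical point is nondegenerate.

By Morse theory, $\Sigma$ is homotopy equivalent to a space obtained from $Z(f)$ by attaching $k$ discs of various dimensions. Each attachment changes the number of components by at most one. So the number of components of $\Sigma$ is within $k$ of $N(f)$. Using $-s$ instead, it is also within $k$ of $N(f+\delta h)$. \qed

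\subsection{Spherical harmonics - Theorem \ref{thm:sphere}}

Let $X\subset\R^{d+1}$ be the sphere of radius $L$, and normalize $g$ to have covariance $n^{-1}\mathrm{Id}$ in $\HL$. Here $n\simeq L^{d-1}$. Sections \ref{sec:det} and \ref{sec:main} use the torus only through Propositions \ref{prop:known} and \ref{prop:cells}, so we verify these two.

For $p\in X$, take orthonormal coordinates in which $p=(0,\dots,0,L)$. With $x_*$ the center of $I$ and $\kappa$ a small constant, put
\[
\psi_Q(x)=\Bigl(\kappa(x-x_*),\ \bigl(L^2-\kappa^2\textstyle\sum_i(x_i-\frac12)^2\bigr)^{1/2}\Bigr).
\]
Letting $p$ run over a maximal $\kappa/2$-separated subset of $X$ gives a cover with property 1.

Extend $f\in\HL$ to a homogeneous harmonic polynomial $\tilde f$. Let $M_Q(f)$ be the $L^2$ norm of $\tilde f$, for Lebesgue measure, on the ball $B(p,\frac12)\subset\R^{d+1}$. For $0<|y|\le L+\frac12$ we have $|\tilde f(y)|\le2|f(Ly/|y|)|$. The balls have bounded overlap, so $\avg_QM_Q(f)^2\lesssim\|f\|^2$.

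The interior estimates for harmonic functions give $|\partial^\alpha\tilde f(p)|\le C^{|\alpha|+1}\alpha!\,M_Q(f)$. Hence $|\tilde f|\lesssim M_Q(f)$ on a complex ball of constant radius about $p$. If $\kappa$ is small, $\psi_Q$ maps the complex polydisc of radius $4$ about $x_*$ holomorphically into that ball. The homogeneous term of degree $k$ in the Taylor series of $f_Q$ at $x_*$ is then $O(4^{-k}M_Q(f))$ on the polydisc of radius $1$. Cauchy's estimates give properties 2 and 3, after multiplying $M_Q$ by a constant.

The moment bounds follow from rotation invariance, as they did from stationarity on the torus. At any point of $X$, the value of $g$ has variance $1$ and is independent of the gradient, whose covariance is $\frac{L+d-1}{dL}\mathrm{Id}$. This gives property 4.

It remains to check Proposition \ref{prop:known}. Almost sure stability follows from property 4 and Bulinskaya's lemma. The volume bound is the Faber--Krahn inequality, since the first Dirichlet eigenvalue of a nodal domain in $X$ is $(L+d-1)/L\le d$. By the Jordan--Brouwer theorem, a function with a stable nodal set has exactly $N(f)+1$ nodal domains. \qed

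\end{document}
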